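\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tan}{\mathbf{T}}
\newcommand{\sub}{\subseteq}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\title{Slice Rank vs.\ Geometric Rank: Below the Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
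\maketitle

\begin{abstract}
We prove that the slice rank of a $3$-tensor is at most $9/5$ times its geometric rank over every perfect field, and at most $12/7$ times its geometric rank over every algebraically closed field. This improves the constants $3$ and $2$ of Cohen and Moshkovitz. The main tool is a rank inequality for block Hankel matrices. It carries the tangent-space bound on slice rank from the algebraic closure to the ground field with no loss, and it converts rational curves on the kernel of a bilinear map into slice rank decompositions. No constant below $8/5$ is possible. We reach $8/5$ under an additional hypothesis on the kernel; whether it holds in general remains open.
\end{abstract}

\section{Introduction}

The rank of a matrix can be defined by writing it as a sum of products, by measuring the dimension of its kernel, or, over a finite field, by counting the points of its kernel. For a bilinear map these three recipes give three different numbers. They are known to agree up to a constant factor, and this paper is about the size of that factor.

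\subsection{Slice rank vs.\ geometric rank}

A \emph{$3$-tensor} over a field $\FF$ is a trilinear form $T\colon U\times V\times W\to\FF$ on finite-dimensional vector spaces. We use a bar for extension of scalars to the algebraic closure $\ov\FF$. The three ranks are the following.
\begin{itemize}
\item The \emph{slice rank} $\SR(T)$ is the least number of terms in an expression of $T$ as a sum of products, each of a linear form in one argument and a bilinear form in the other two, with all coefficients in $\FF$ (Tao~\cite{Tao}).
\item The \emph{geometric rank} $\GR(T)$ is the codimension of the variety
\[
\ker T=\{(u,v)\in\ov U\times\ov V \mid T(u,v,\cdot)=0\}
\]
(Kopparty, Moshkovitz and Zuiddam~\cite{KMZ}).
\item For finite $\FF$, the \emph{analytic rank} is $\AR(T)=-\log_{|\FF|}\Pr[T(u,v,\cdot)=0]$, where $u\in U$ and $v\in V$ are uniform (Gowers and Wolf~\cite{GW}).
\end{itemize}

Both $\GR(T)$ and $\AR(T)$ are at most $\SR(T)$. In the other direction, Cohen and Moshkovitz~\cite{CM} proved that $\SR(T)\le 3\GR(T)$ over every perfect field, and deduced that $\SR(T)\le 8.13\AR(T)$ over every finite field other than $\FF_2$. Their constant $3$ is a product of two losses. A tangent-space argument gives $\SR(T)\le 2\GR(T)$ over $\ov\FF$, and Derksen's theory of $G$-stable rank~\cite{Derksen} returns to $\FF$ at the cost of a factor $3/2$. Adiprasito, Kazhdan and Ziegler~\cite{AKZ} obtained similar results independently, building on Schmidt~\cite{Schmidt}. Later, Lampert~\cite{Lampert} gave an elementary proof of $\SR(T)\le(5+o(1))\AR(T)$, and Chen and Ye~\cite{CY26} proved a linear bound on partition rank in terms of analytic rank for tensors of every order.

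Cohen and Moshkovitz asked for the best constant $C$ in $\SR(T)\le C\cdot\GR(T)$. As far as we know, $3$ and $2$ have remained the best upper bounds in the literature. We lower both.

\begin{main}[Main result]\label{main:summary}
Let $T$ be a $3$-tensor over a field $\FF$.
\begin{enumerate}
\item If $\FF$ is perfect then $\SR(T)\le\frac95\GR(T)$.
\item If $\FF$ is algebraically closed then $\SR(T)\le\frac{12}{7}\GR(T)$.
\item If $\FF\neq\FF_2$ is finite then
$\SR(T)\le\frac95\,(1-\log_{|\FF|}2)^{-1}\AR(T)\le 4.88\AR(T)$.
\end{enumerate}
\end{main}

There is no restriction on the characteristic. The octonions show that $C\ge 8/5$ over every field (Section~\ref{sec:open}). So over an algebraically closed field the best constant lies between $1.6$ and $1.715$. We do not determine it.

\subsection{Slice rank vs.\ the ranks of slices}

For $u\in\ov U$, write $T_u$ for the bilinear form $T(u,\cdot,\cdot)$. For a variety $X\sub\ov U$ put
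\[
\rank X=\max_{u\in X}\,\rank T_u ,
\]
and use the same notation in $\ov V$ and $\ov W$. Theorem~\ref{main:summary} is obtained by averaging inequalities that bound $\SR(T)$ in terms of such varieties. The first two hold over every perfect field, even though $X$ need not be defined over $\FF$ or have any $\FF$-point.

\begin{main}\label{main:perfect}
Let $T$ be a $3$-tensor over a perfect field, and let $X$ be an irreducible variety in $\ov U$, $\ov V$ or $\ov W$. Then
\begin{align}
\SR(T)&\le \codim X+2\rank X, \label{eq:first}\\
\SR(T)&\le 3\codim X+\tfrac32\rank X. \label{eq:second}
\end{align}
\end{main}

Over an algebraically closed field, \eqref{eq:first} is the tangent-space bound of~\cite{CM,AKZ}. What is new in \eqref{eq:first} is that the ground field costs nothing. The next inequality involves no codimension at all. By the \emph{projections} of a variety $Z\sub\ov U\times\ov V$ we mean the closures of its images in $\ov U$ and $\ov V$.

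\begin{main}\label{main:closed}
Let $T$ be a $3$-tensor over an algebraically closed field, and let $X$ and $Y$ be the projections of an irreducible component of $\ker T$. Then
\[
\SR(T)\le\rank X+\rank Y .
\]
\end{main}

Theorem~\ref{main:closed} holds with equality for the octonions. It yields the optimal constant whenever the relevant projection is defined by quadrics.

\begin{main}\label{main:quadrics}
Let $T$ be a $3$-tensor over an algebraically closed field. Let $X$ and $Y$ be the projections of a component of $\ker T$ of maximal dimension, named so that $\codim X\le\codim Y$. If $X$ is an irreducible component of a variety cut out by polynomials of degree at most $2$, then
\[
\SR(T)\le\tfrac85\GR(T).
\]
The constant $8/5$ is best possible under this hypothesis.
\end{main}

\subsection{Proof overview}

We study $T$ through its product with polynomial multiplication. The slices of this larger tensor are block Hankel matrices whose blocks are slices of $T$. Our key result, Proposition~\ref{prop:hankel}, says that a large family of such matrices of low rank forces $T$ itself to have low slice rank. To prove it, we apply the tangent-space argument of~\cite{Schmidt,CM,AKZ} to every upper-left corner of the Hankel matrix. Keeping track of the ranks of all these corners is an idea familiar from the Berlekamp--Massey algorithm~\cite{Massey}. Each corner gives a slice rank decomposition of $T$, and along a random walk through the corners the sizes of these decompositions telescope.

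We use this proposition in two ways. First, a point of $X$ over an extension of $\FF$ gives a low-rank Hankel matrix over $\FF$ itself. This proves \eqref{eq:first}, with no appeal to geometric invariant theory. Polynomials and interpolation were used before to compare ranks over different fields, up to constant factors, in~\cite{CY24,BL,MZ}. Inequality \eqref{eq:second} follows from \eqref{eq:first} by counting pairs of points $u,u'\in X$ with $u'$ tangent to $X$ at $u$. This step uses a block form for matrices of bounded rank that goes back to Flanders~\cite{Flanders}.

Second, the proposition shows that $T$ has low slice rank if the equation $T(u(t),v(t),\cdot)=0$ has many polynomial solutions. A component of $\ker T$ is covered by lines in two ways, one with $u$ fixed and one with $v$ fixed. Smoothing a pair of such lines, by the technique of Koll\'ar, Miyaoka and Mori~\cite{KMM}, produces enough solutions to prove Theorem~\ref{main:closed}.

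\paragraph{Paper organization.}
Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:hankel} proves the Hankel inequality. Perfect fields are treated in Section~\ref{sec:perfect} and algebraically closed fields in Section~\ref{sec:closed}. Section~\ref{sec:open} contains the octonion example and the remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $n_1,n_2,n_3$ are the dimensions of $U,V,W$, and these spaces come with fixed bases. For a field $\KK\supseteq\FF$ we write $U_\KK=U\otimes\KK$, and $\SR_\KK(T)$ is the slice rank with coefficients allowed in $\KK$. We use the following two descriptions of the ranks.

\begin{fact}[\cite{ST}]\label{fact:SR}
$\SR_\KK(T)$ is the minimum of $\codim U'+\codim V'+\codim W'$ over all subspaces $U'\sub U_\KK$, $V'\sub V_\KK$, $W'\sub W_\KK$ such that $T$ vanishes on $U'\times V'\times W'$.
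\end{fact}

\begin{fact}[{\cite[Theorem~3.1]{KMZ}}]\label{fact:GR}
Fix any one of the spaces $\ov U,\ov V,\ov W$. Then $\GR(T)$ is the minimum of $\codim X+\rank X$ over the irreducible varieties $X$ in that space.
\end{fact}

\subsection{Algebraic geometry essentials}

We use the affine dimension theorem, the principal ideal theorem, and the theorem on dimensions of fibers without further comment; see~\cite{Hartshorne}. For an irreducible variety $X$ in $\ov U$, $\ov V$ or $\ov W$, let $X^\circ$ be the set of smooth points of $X$ whose slice has rank exactly $\rank X$. This is a nonempty open subset of $X$. We regard the tangent space $\Tan_uX$ at $u\in X^\circ$ as a linear subspace, of dimension $\dim X$.

\begin{lemma}[{cf.~\cite[Proposition~2.4]{CM}}]\label{lemma:tangent}
Let $X\sub\ov U$ be irreducible, $a=\rank X$, and $u\in X^\circ$. Choose bases of $\ov V$ and $\ov W$ in which $T_u=\left(\begin{smallmatrix}I_a&0\\0&0\end{smallmatrix}\right)$. Then for every $u'\in\Tan_uX$, the lower-right block of $T_{u'}$ is zero.
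\end{lemma}

\begin{proof}
Each entry of that block is the differential at $u$ of the $(a+1)\times(a+1)$ minor formed by $I_a$ and that entry. These minors vanish on $X$.
\end{proof}

\subsection{Power series}

Power series will play the role of generic points. Their advantage is that they do not change the slice rank.

\begin{lemma}\label{lemma:laurent}
If $\KK$ is the fraction field of $\FF[[\xi_1,\dots,\xi_m]]$, then $\SR_\KK(T)=\SR(T)$.
\end{lemma}

\begin{proof}
The field $\KK$ lies between $\FF$ and $\FF((\xi_1))\cdots((\xi_m))$, and extending the field cannot increase the slice rank. By induction it is enough to show $\SR(T)\le\SR_{\FF((\xi))}(T)$. For a subspace $U'\sub U_{\FF((\xi))}$, the module $U'\cap(U\otimes\FF[[\xi]])$ is a direct summand of $U\otimes\FF[[\xi]]$. Its reduction modulo $\xi$ is therefore a subspace of $U$ of dimension $\dim U'$. If $T$ vanishes on $U'\times V'\times W'$, then it vanishes on the product of the three reductions. Now apply Fact~\ref{fact:SR}.
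\end{proof}

\begin{lemma}\label{lemma:param}
Let $X\sub\ov\FF^{\,n}$ be an irreducible variety of dimension $d$. There are a finite extension $\LL/\FF$ and a vector $\pi\in\LL[[\eta_1,\dots,\eta_d]]^n$ such that
\begin{enumerate}
\item every polynomial that vanishes on $X$ vanishes at $\pi$, and
\item the $d$ vectors $\frac{\partial\pi}{\partial\eta_i}(0)\in\LL^n$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
At a smooth point of $X$, the ideal of $X$ is locally generated by $n-d$ polynomials with independent gradients. Let $\LL$ be generated by their coefficients and the coordinates of the point. The formal implicit function theorem gives $\pi$.
\end{proof}

\section{Hankel matrices and slice rank}\label{sec:hankel}

For $e\ge1$, define a trilinear form $T^{[e]}$ on $U^e\times V^e\times W^{2e-1}$ by
\[
T^{[e]}(\mathbf u,\mathbf v,\mathbf w)=\sum_{i=0}^{e-1}\sum_{j=0}^{e-1}T(u_i,v_j,w_{i+j}).
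\]
Its slice at $\mathbf w=(w_0,\dots,w_{2e-2})$ is the block Hankel matrix $H(\mathbf w)=(T_{w_{i+j}})_{0\le i,j<e}$. The following inequality holds over an arbitrary field.

\begin{proposition}[Hankel inequality]\label{prop:hankel}
Let $\KK$ be the fraction field of $\FF[[\xi_1,\dots,\xi_m]]$, and let $\mathbf w\in W_\KK^{2e-1}$. Let $c$ be the codimension in $W_\KK^{2e-1}$ of the $\KK$-span of the vectors $\partial\mathbf w/\partial\xi_1,\dots,\partial\mathbf w/\partial\xi_m$. Then
\[
\big(2e-\sqrt{2e}\,\big)\SR(T)\le c+2\rank H(\mathbf w).
\]
\end{proposition}

We fix $\mathbf w$ for the rest of this section.

\subsection{One decomposition for each corner}

For $0\le p,q\le e$, let $H_{p,q}=(T_{w_{i+j}})_{i<p,\,j<q}$, a bilinear form on $U_\KK^p\times V_\KK^q$. Let $r(p,q)$ be its rank. Thus $r(p,q)=0$ if $pq=0$, and $r(e,e)=\rank H(\mathbf w)$.

Let $\mathcal D$ be the $\KK$-span of the derivations $\partial/\partial\xi_i$ of $\KK$. For $0\le s\le 2e-2$ put
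\[
W_s=\{\partial w_s \mid \partial\in\mathcal D,\ \partial w_0=\dots=\partial w_{s-1}=0\}\sub W_\KK,
\qquad c_s=\codim W_s .
\]
Filter the space $\{\partial\mathbf w\mid\partial\in\mathcal D\}$ by the position of the first nonzero block. The successive quotients are the spaces $W_s$, so
\begin{equation}\label{eq:chain}
c_0+\dots+c_{2e-2}=c .
\end{equation}

\begin{lemma}\label{lemma:corner}
For all $1\le p,q\le e$,
\[
\SR(T)\le c_{p+q-2}+2r(p,q)-r(p-1,q)-r(p,q-1).
\]
\end{lemma}

\begin{proof}
Put $s=p+q-2$. Let $U'\sub U_\KK$ consist of the last blocks $u_{p-1}$ of the vectors $(u_0,\dots,u_{p-1})$ in the left kernel of $H_{p,q}$. The kernel vectors with $u_{p-1}=0$ form the left kernel of $H_{p-1,q}$. Hence
\[
\codim U'=r(p,q)-r(p-1,q).
\]
In the same way, the last blocks of the vectors in the right kernel of $H_{p,q}$ form a subspace $V'\sub V_\KK$ of codimension $r(p,q)-r(p,q-1)$.

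We claim that $T$ vanishes on $U'\times V'\times W_s$. Let $\mathbf u$ and $\mathbf v$ lie in the left and right kernels of $H_{p,q}$, and let $\partial\in\mathcal D$ annihilate $w_0,\dots,w_{s-1}$. Apply $\partial$ to the equation $H_{p,q}\mathbf v=0$ and multiply on the left by $\mathbf u^{\top}$. This gives $\mathbf u^{\top}(\partial H_{p,q})\mathbf v=0$. Since $T$ has coefficients in $\FF$, the $(i,j)$ block of $\partial H_{p,q}$ is $T_{\partial w_{i+j}}$. This block is zero unless $(i,j)=(p-1,q-1)$. Therefore $T(u_{p-1},v_{q-1},\partial w_s)=0$, as claimed.

The lemma now follows from Fact~\ref{fact:SR} and Lemma~\ref{lemma:laurent}.
\end{proof}

\subsection{A random walk through the corners}

\begin{proof}[Proof of Proposition~\ref{prop:hankel}]
Start at $(p_0,q_0)=(e,e)$. At each step choose one of the two coordinates uniformly and independently, and decrease it by $1$. Stop at the first time $\tau$ at which a coordinate is zero. Then $\tau<2e$.

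Write $r_i=r(p_i,q_i)$. For $i<\tau$, Lemma~\ref{lemma:corner} at $(p_i,q_i)$ reads
\[
\SR(T)\le c_{2e-2-i}+2\,\Ex\big[r_i-r_{i+1}\ \big|\ \text{the first $i$ steps}\big].
\]
Sum over $i<\tau$ and take expectations. The indices $2e-2-i$ are distinct and $r_\tau=0$, so by \eqref{eq:chain},
\[
\Ex[\tau]\cdot\SR(T)\le c+2r(e,e).
\]

It remains to bound $\Ex[\tau]$ from below. The difference $p_i-q_i$ is a simple random walk started at $0$, so $\Ex[(p_\tau-q_\tau)^2]=\Ex[\tau]\le 2e$. One of $p_\tau,q_\tau$ is zero, so $|p_\tau-q_\tau|=p_\tau+q_\tau=2e-\tau$. By Cauchy--Schwarz, $\Ex[2e-\tau]\le\sqrt{2e}$.
\end{proof}

\section{Perfect fields}\label{sec:perfect}

In this section $\FF$ is perfect. We prove Theorem~\ref{main:perfect}, and then parts (1) and (3) of Theorem~\ref{main:summary}.

\subsection{Returning to the ground field}

\begin{proof}[Proof of inequality \eqref{eq:first}]
By symmetry we may assume $X\sub\ov W$. Put $d=\dim X$ and $a=\rank X$, and take $\LL$ and $\pi$ from Lemma~\ref{lemma:param}.

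There are separable monic polynomials $f\in\FF[t]$ of arbitrarily large degree such that the $\FF$-algebra $\mathcal A=\FF[t]/(f)$ contains a copy of $\LL$. If $\FF$ is finite, take $\mathcal A$ to be a large finite extension of $\LL$. If $\FF$ is infinite, write $\LL=\FF(\theta)$, which is possible as $\FF$ is perfect. Choose $\gamma_1,\dots,\gamma_N\in\FF$ so that no two of the elements $\theta+\gamma_i$ are conjugate, and let $f$ be the product of their minimal polynomials. Then $\mathcal A\cong\LL^N$.

Fix such an $f$, and put $k=\deg f$. Let $\lambda\colon\mathcal A\to\FF$ extract the coefficient of $t^{k-1}$ in the basis $1,t,\dots,t^{k-1}$. The linear map
\begin{equation}\label{eq:moments}
\mathcal A\to\FF^k,\qquad \alpha\mapsto\big(\lambda(\alpha),\lambda(t\alpha),\dots,\lambda(t^{k-1}\alpha)\big)
\end{equation}
is bijective, because its matrix is anti-triangular with ones on the anti-diagonal.

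Introduce variables $\xi_{ij}$ for $1\le i\le d$ and $0\le j<k$, and let $\KK$ be the fraction field of $\FF[[\xi]]$. Substitute $\eta_i=\sum_j\xi_{ij}t^j$ into $\pi$, and call the result $\omega\in W\otimes\mathcal A[[\xi]]$. Applying $\lambda$ to each coefficient, define
\[
w_s=\lambda(t^s\omega)\in W\otimes\FF[[\xi]]\qquad(0\le s<k).
\]
Let $e=\lceil k/2\rceil$, so that $2e-1\le k$, and let $\mathbf w=(w_0,\dots,w_{2e-2})$. We estimate the two terms in Proposition~\ref{prop:hankel}.

\emph{The codimension.} We have
\[
\frac{\partial\omega}{\partial\xi_{ij}}(0)=t^j\,\frac{\partial\pi}{\partial\eta_i}(0).
\]
The vectors $\frac{\partial\pi}{\partial\eta_i}(0)$ extend to an $\LL$-basis of $W_\LL$, and hence to an $\mathcal A$-basis of $W\otimes\mathcal A$. So the $kd$ vectors displayed above are independent over $\FF$. Since \eqref{eq:moments} is bijective, the Jacobian of $(w_0,\dots,w_{k-1})$ has rank $kd$ at $\xi=0$, and therefore also over $\KK$. Thus the partial derivatives span a subspace of $W_\KK^k$ of codimension $k\codim X$. Discarding a block does not increase the codimension, so $c\le k\codim X$.

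\emph{The rank.} Put $\mathcal B=\mathcal A\otimes\KK=\KK[t]/(f)$, and extend $\lambda$ to $\mathcal B$ by $\KK$-linearity. For $\mathbf u\in U_\KK^e$ and $\mathbf v\in V_\KK^e$,
\[
T^{[e]}(\mathbf u,\mathbf v,\mathbf w)=\lambda\Big(T\Big(\sum_iu_it^i,\ \sum_jv_jt^j,\ \omega\Big)\Big).
\]
So $H(\mathbf w)$ is a pullback of the $\KK$-bilinear form $\lambda\circ T_\omega$ on $(U\otimes\mathcal B)\times(V\otimes\mathcal B)$. The minors of $T_w$ of size $a+1$ vanish on $X$, hence at $\pi$, hence at $\omega$. As $f$ is separable, $\mathcal B$ is a product of fields, and $T_\omega$ has rank at most $a$ over each of them. The left kernel of $T_\omega$ therefore has codimension at most $ka$ over $\KK$. It follows that $\rank H(\mathbf w)\le ka$.

Proposition~\ref{prop:hankel} now gives
\[
\big(2e-\sqrt{2e}\,\big)\SR(T)\le k\,(\codim X+2a).
\]
Divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{Pairs of slices}

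For $u,u'\in\ov U$, let $\rho_V(u,u')$ be the codimension in $\ov V$ of the common kernel
\[
\{v\in\ov V\mid T(u,v,\cdot)=T(u',v,\cdot)=0\}.
\]
Define $\rho_W(u,u')$ in the same way using $\ov W$.

\begin{lemma}\label{lemma:pairs}
Let $P\sub\ov U\times\ov U$ be a nonempty locally closed set on which $\rho_V\le r$. Then $\SR(T)\le\codim P+r$. The same holds with $\rho_W$ in place of $\rho_V$.
\end{lemma}

\begin{proof}
We compute in two ways the dimension of
\[
\Sigma=\{(u,u',v)\mid T(u,v,\cdot)=T(u',v,\cdot)=0\}.
\]
The part of $\Sigma$ lying over $P$ shows that $\dim\Sigma\ge\dim P+n_2-r$. Next let $Y_b=\{v\in\ov V\mid\rank T_v=b\}$. The fiber of $\Sigma$ over a point of $Y_b$ has dimension $2(n_1-b)$. Hence
\[
\dim\Sigma=2n_1+n_2-\min_{b\,:\,Y_b\ne\emptyset}(\codim Y_b+2b)\le 2n_1+n_2-\SR(T),
\]
where we applied \eqref{eq:first} to the closures of the components of $Y_b$. Comparing the two estimates proves the lemma.
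\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:second}]
By symmetry we may assume $X\sub\ov U$. Replacing $X$ by the closure of the cone over it preserves $\rank X$ and does not increase $\codim X$. So we may also assume $0\in X$. Put $x=\codim X$ and $a=\rank X$, and let
\[
P=\{(u,u')\mid u\in X^\circ,\ u'\in X\cap\Tan_uX\}.
\]
Each intersection $X\cap\Tan_uX$ contains $0$, so it has codimension at most $2x$ in $\ov U$. Hence $\codim P\le 3x$.

Let $(u,u')\in P$. By Lemma~\ref{lemma:tangent} there are bases, with rows indexed by $\ov V$ and columns by $\ov W$, in which
\[
T_u=\begin{pmatrix}I_a&0\\0&0\end{pmatrix},\qquad
T_{u'}=\begin{pmatrix}A&B\\C&0\end{pmatrix}.
\]
Then $\rho_V(u,u')=a+\rank C$ and $\rho_W(u,u')=a+\rank B$. Since $u'\in X$,
\[
\rank B+\rank C\le\rank T_{u'}\le a .
\]
So $P$ is the union of its two closed subsets defined by $\rho_V\le 3a/2$ and by $\rho_W\le 3a/2$. One of them has codimension at most $3x$ in $\ov U\times\ov U$, and Lemma~\ref{lemma:pairs} gives $\SR(T)\le 3x+3a/2$.
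\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{main:summary}, parts (1) and (3)]
By Fact~\ref{fact:GR} there is an irreducible $X$ with $x+a=\GR(T)$, where $x=\codim X$ and $a=\rank X$. Theorem~\ref{main:perfect} gives
\[
\SR(T)\le\tfrac35(x+2a)+\tfrac25\big(3x+\tfrac32a\big)=\tfrac95(x+a)=\tfrac95\GR(T).
\]
Finite fields are perfect, and over them $\AR(T)\ge(1-\log_{|\FF|}2)\GR(T)$ by \cite[Proposition~4.1]{CM}. Part (3) follows, since $\frac95(1-\log_32)^{-1}<4.88$.
\end{proof}

\section{Algebraically closed fields}\label{sec:closed}

In this section $\FF$ is algebraically closed, and we drop the bars.

\subsection{Polynomial solutions}

Identify $U^e$ and $V^e$ with the spaces of vector-valued polynomials in $t$ of degree less than $e$. Then the kernel of $T^{[e]}$ is
\[
S_e=\{(u(t),v(t))\in U^e\times V^e\mid T(u(t),v(t),\cdot)=0\text{ identically in }t\}.
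\]

\begin{lemma}\label{lemma:solutions}
For every $e\ge1$ we have $\codim S_e\ge\big(e-\sqrt{e/2}\,\big)\SR(T)$.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:GR} to $T^{[e]}$ and its third space. We get an irreducible variety $X\sub W^{2e-1}$ such that $\codim X+r=\codim S_e$, where $r$ is the largest rank of $H$ on $X$. Let $\mathbf w$ be the parametrization of $X$ from Lemma~\ref{lemma:param}; here $\LL=\FF$. Its partial derivatives span a subspace of codimension $\codim X$, and $\rank H(\mathbf w)\le r$. By Proposition~\ref{prop:hankel},
\[
\big(2e-\sqrt{2e}\,\big)\SR(T)\le\codim X+2r\le 2\codim S_e. \qedhere
\]
\end{proof}

To bound the slice rank, it is thus enough to construct polynomial solutions.

\subsection{Rational curves on the kernel}

\begin{lemma}\label{lemma:bundles}
Let $X$ and $Y$ be the projections of an irreducible component $Z$ of $\ker T$. Then
\[
Z\cap(X^\circ\times V)=\{(u,v)\in\ker T\mid u\in X^\circ\},
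\]
and this set is a vector bundle of rank $n_2-\rank X$ over $X^\circ$. The symmetric statement holds for $Y$. In particular,
\[
\codim Z=\codim X+\rank X=\codim Y+\rank Y .
\]
\end{lemma}

\begin{proof}
The rank of $T_u$ is constant on $X^\circ$, so the set on the right is a vector bundle of the stated rank. In particular it is irreducible. It contains the dense subset $Z\cap(X^\circ\times V)$ of $Z$. Its closure is therefore an irreducible subset of $\ker T$ containing $Z$, and so equals $Z$.
\end{proof}

We need two standard results from deformation theory, valid in every characteristic. Let $M$ be a smooth variety with tangent bundle $\mathcal T_M$. A morphism $\varphi\colon\PP^1\to M$ is \emph{free} if $\varphi^*\mathcal T_M$ is generated by its global sections.

\begin{fact}[{\cite[II.1.2, II.1.7, II.7.6]{Kollar}}]\label{fact:curves}
Let $M$ be a smooth irreducible quasi-projective variety over an algebraically closed field.
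\begin{enumerate}
\item At every point $\varphi$, the space $\Hom(\PP^1,M)$ has dimension at least $\deg\varphi^*\mathcal T_M+\dim M$.
\item If $\varphi_1$ and $\varphi_2$ are free and their images meet, then there is a morphism $\varphi\colon\PP^1\to M$ such that $\deg\varphi^*\mathcal L=\deg\varphi_1^*\mathcal L+\deg\varphi_2^*\mathcal L$ for every line bundle $\mathcal L$ on $M$.
\end{enumerate}
\end{fact}

In (2), the two morphisms define a map to $M$ from a nodal curve. By freeness the pullback of $\mathcal T_M$ to this curve has no $H^1$, so the map deforms along a smoothing of the node. The variety $M$ need not be complete.

\begin{proof}[Proof of Theorem~\ref{main:closed}]
Let $Z$ be the component, and put
\[
a=\rank X,\qquad b=\rank Y,\qquad \alpha=n_1-b,\qquad \beta=n_2-a .
\]
If $\alpha=0$ then $\SR(T)\le n_1=b$, and if $\beta=0$ then $\SR(T)\le n_2=a$. So assume $\alpha,\beta\ge1$.

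\emph{A smooth variety with two rulings.} The connected group $\FF^*\times\FF^*$ acts on $\ker T$ by scaling $u$ and $v$, so it preserves $Z$. By Lemma~\ref{lemma:bundles}, a general point of $Z$ has $u\ne0$ and $v\ne0$. Thus $Z$ defines an irreducible projective variety in $\PP(U)\times\PP(V)$. Let $M_X$ be its open subset where $u\in X^\circ$, and let $M_Y$ be its open subset where $v\in Y^\circ$. By Lemma~\ref{lemma:bundles}, $M_X$ is a $\PP^{\beta-1}$-bundle over the smooth variety $\PP(X^\circ)$, and $M_Y$ is a $\PP^{\alpha-1}$-bundle over the smooth variety $\PP(Y^\circ)$. Hence $M=M_X\cup M_Y$ is smooth, irreducible and quasi-projective. Fix a point of $M_X\cap M_Y$.

If $\alpha\ge2$, take a line $\ell$ through this point in its fiber of $M_Y$. It has bidegree $(1,0)$, and there is an exact sequence
\[
0\to\OO(2)\oplus\OO(1)^{\alpha-2}\to\mathcal T_M|_\ell\to\OO^{\dim\PP(Y^\circ)}\to0 .
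\]
So $\ell$ is free and $\deg\mathcal T_M|_\ell=\alpha$. Likewise, if $\beta\ge2$, the point lies on a free line of bidegree $(0,1)$ on which $\mathcal T_M$ has degree $\beta$.

Set $\epsilon_1=1$ if $\alpha\ge2$ and $\epsilon_1=0$ if $\alpha=1$, and define $\epsilon_2$ from $\beta$ in the same way. There is a morphism $\varphi\colon\PP^1\to M$ of bidegree $(\epsilon_1,\epsilon_2)$ with
\[
\deg\varphi^*\mathcal T_M=\epsilon_1\alpha+\epsilon_2\beta .
\]
Indeed, use Fact~\ref{fact:curves}(2) if both lines exist, the line itself if only one exists, and a constant map if neither does.

\emph{Counting solutions.} Compose $\varphi$ with a map $\PP^1\to\PP^1$ of degree $N$. By Fact~\ref{fact:curves}(1), the morphisms $\PP^1\to M$ of bidegree $(\epsilon_1N,\epsilon_2N)$ form a family of dimension at least $N(\epsilon_1\alpha+\epsilon_2\beta)$. Each is represented, uniquely up to scaling, by vectors of polynomials $u(t)$ and $v(t)$ of degrees at most $\epsilon_1N$ and $\epsilon_2N$. They satisfy $T(u(t),v(t),\cdot)=0$.

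Now take nonzero scalar polynomials $h_1,h_2$ with $\deg h_i\le(1-\epsilon_i)N$. The pair $(h_1u,h_2v)$ lies in $S_{N+1}$. It determines the morphism, and it determines $h_1$ and $h_2$ up to scaling. Therefore
\[
\dim S_{N+1}\ge N(\epsilon_1\alpha+\epsilon_2\beta)+(1-\epsilon_1)N+(1-\epsilon_2)N=N(\alpha+\beta).
\]
Equivalently, $\codim S_{N+1}\le N(a+b)+n_1+n_2$. Apply Lemma~\ref{lemma:solutions}, divide by $N$, and let $N\to\infty$. We obtain $\SR(T)\le a+b$.
\end{proof}

\subsection{Varieties defined in low degree}

For $D=2$, the next proposition replaces the coefficient $3$ in \eqref{eq:second} by $2$.

\begin{proposition}\label{prop:degree}
Let $X\sub U$ be an irreducible component of a variety cut out by polynomials of degree at most $D$. Then
\[
\SR(T)\le D\codim X+\tfrac32\rank X .
\]
\end{proposition}

\begin{proof}
Put $x=\codim X$ and $a=\rank X$. We first choose linear combinations $f_1,\dots,f_x$ of the given polynomials such that, for each $i$, every component of $\{f_1=\dots=f_i=0\}$ that contains $X$ has codimension $i$. For $i<x$ these components strictly contain $X$. So the given polynomials do not all vanish on any one of them, and a general linear combination can serve as $f_{i+1}$. Thus $X$ is a component of $\{f_1=\dots=f_x=0\}$. Fix a point $u_0\in X$ lying on no other component.

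For $u(t)\in U^{N+1}$, the identities $f_i(u(t))=0$ amount to at most $x(DN+1)$ equations. Let $\mathcal X$ be a component of their solution set that contains the constant polynomial $u_0$. Then $\codim\mathcal X\le x(DN+1)$. For general $u(t)\in\mathcal X$, the point $u(0)$ lies on no component other than $X$, so the whole curve $u(t)$ lies in $X$. By continuity this holds for every $u(t)\in\mathcal X$.

Fix $u(t)\in\mathcal X$. Let $r_V$ be the rank of the linear map $v(t)\mapsto T(u(t),v(t),\cdot)$ on $V^{N+1}$, and define $r_W$ on $W^{N+1}$ in the same way. The matrix $T_{u(t)}$ is a map of sheaves $V\otimes\OO\to W^*\otimes\OO(N)$ on $\PP^1$. Its image is a vector bundle
\[
E\cong\OO(d_1)\oplus\dots\oplus\OO(d_\rho),\qquad \rho\le a,\quad 0\le d_i\le N.
\]
The map defining $r_V$ factors through $H^0(E(N))$. Dually, the map defining $r_W$ factors through $H^0(E^*(2N))$. Hence
\[
r_V+r_W\le\sum_{i=1}^\rho(N+d_i+1)+\sum_{i=1}^\rho(2N-d_i+1)\le(3N+2)a .
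\]

So the irreducible variety $\mathcal X$ is covered by the two closed sets $r_V\le(3N+2)a/2$ and $r_W\le(3N+2)a/2$, and it equals one of them. Exchanging the last two arguments of $T$ if necessary, which does not affect $\SR(T)$, we get
\[
\codim S_{N+1}\le x(DN+1)+\tfrac12(3N+2)a .
\]
Apply Lemma~\ref{lemma:solutions}, divide by $N$, and let $N\to\infty$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{main:summary}(2) and of Theorem~\ref{main:quadrics}]
Let $X$ and $Y$ be the projections of a component of $\ker T$ of maximal dimension. Exchanging $U$ and $V$ if necessary, assume $\codim X\le\codim Y$. Put $x=\codim X$ and $a=\rank X$. By Lemma~\ref{lemma:bundles}, $x+a=\GR(T)$ and $\rank Y\le a$. So Theorem~\ref{main:closed} gives $\SR(T)\le 2a$. Combining this with \eqref{eq:second},
\[
\SR(T)\le\tfrac37\cdot2a+\tfrac47\big(3x+\tfrac32a\big)=\tfrac{12}7\GR(T).
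\]
Under the hypothesis of Theorem~\ref{main:quadrics} we may use Proposition~\ref{prop:degree} with $D=2$ in place of \eqref{eq:second}, which gives
\[
\SR(T)\le\tfrac15\cdot2a+\tfrac45\big(2x+\tfrac32a\big)=\tfrac85\GR(T).
\]
Sharpness is shown by the example in the next section.
\end{proof}

\section{Discussion and open questions}\label{sec:open}

We first verify the lower bound $8/5$. Let $\mathbb O$ be the split octonion algebra over any field, with norm $\mathrm N$ and associated bilinear form $\langle\cdot,\cdot\rangle$, and let
\[
T(u,v,w)=\langle uv,w\rangle .
\]
This tensor is studied from the viewpoint of geometric rank by Dole\v{z}\'alek, Pielasa and Wu~\cite[Example~16]{DPW}. Fixing any one argument of $T$ at an element of nonzero norm gives a bilinear form of rank $8$, and fixing it at a nonzero element of norm zero gives a form of rank $4$; see~\cite{SV}. By Fact~\ref{fact:GR}, $\GR(T)=1+4=5$.

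Suppose that $T$ vanishes on $U'\times V'\times W'$. If one of these subspaces contains an element of nonzero norm, then the dimensions of the other two add up to at most $8$. Otherwise $\mathrm N$ vanishes on all three, and each has dimension at most $4$. In both cases the three dimensions add up to at most $16$, so $\SR(T)=8$ by Fact~\ref{fact:SR}. Both projections of the largest component of $\ker T$ are the quadric $\{\mathrm N=0\}$, which has rank $4$. Thus Theorems~\ref{main:closed} and~\ref{main:quadrics} hold with equality for this tensor. Direct sums give arbitrarily large examples with the same ratio, as slice rank and geometric rank are additive~\cite{Gowers,KMZ}.

We know of no tensor over a perfect field with a larger ratio.

\begin{question}
Does $\SR(T)\le\frac85\GR(T)$ hold for every $3$-tensor over every perfect field?
\end{question}

Two steps are missing. Over an algebraically closed field, let $x$ and $a$ be as in the last proof. Our bounds $2a$ and $3x+\frac32a$ give a positive answer unless $4x<a<14x$. To close this range it would suffice to prove $\SR(T)\le 2x+\frac32a$ without assuming that $X$ is defined by quadrics.

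Over a general perfect field there is a second obstacle. The rational curves used for Theorem~\ref{main:closed} live over $\ov\FF$, and we do not know how to bring them down to $\FF$ as Section~\ref{sec:perfect} does for points. This accounts for the gap between $12/7$ and $9/5$.

\end{document}
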